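\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf Scaled quasimodes and small solutions with applications to supercritical Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the Dirichlet problem for $-\Delta u = \lambda\, g(u)$ has a nontrivial solution for every sufficiently large $\lambda$ on every smooth bounded domain, under a condition on $g$ at the origin alone. No growth restriction is imposed. In dimensions two and three the result covers all odd $C^3$ nonlinearities with $g'(0) > 0$ and $g'''(0) \ne 0$, such as $\sinh u$, and the number of solutions grows at least like a power of $\lambda$. For the supercritical Brezis--Nirenberg problem we reach the same conclusion, for every exponent, on all solids of revolution in $\R^3$ and on the ball of $\R^4$. The proofs rest on linking sets built from anisotropic scalings of quasimodes.
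\end{abstract}

{\small \tableofcontents}

\section{Introduction}

This paper is concerned with the nonlinear eigenvalue problem
\begin{equation} \label{P}
- \Delta u = \lambda\, g(u) \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial \Omega,
\end{equation}
where $\Omega$ is a bounded open subset of $\R^N$, $N \ge 2$, and $g$ is a continuous function with $g(0) = 0$ and $g'(0) > 0$. We ask whether \eqref{P} has a nontrivial solution for \emph{every} large $\lambda$ when $g$ grows supercritically, so that the usual variational methods do not apply. By a solution we always mean a weak solution in $H^1_0(\Omega) \cap L^\infty(\Omega)$. Solutions are classical when $\partial \Omega$ is smooth and $g$ is locally H\"older continuous.

We first prove an abstract criterion that turns localized quasimodes of the Laplacian into solutions of small amplitude. We then construct such quasimodes by means of three scalings. Each scaling comes with a threshold exponent, and we solve \eqref{P} when the leading nonlinear term of $g$ at the origin lies below it. The pure supercritical power on a domain without symmetry is not covered. It is listed with the other remaining cases at the end of this introduction.

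\subsection{Motivations}

For odd superlinear nonlinearities of subcritical growth, \eqref{P} has infinitely many solutions under the conditions of Ambrosetti and Rabinowitz \cite{AR}. At critical growth the model is the problem of Brezis and Nirenberg \cite{BN},
\begin{equation} \label{BNP}
- \Delta u = \lambda u + |u|^{p-2}\, u \quad \text{in } \Omega, \qquad u = 0 \quad \text{on } \partial \Omega,
\end{equation}
with $p = 2^\ast = 2N/(N-2)$. Cerami et al.\ \cite{CFS} solved it for $\lambda$ in a left neighborhood of each Dirichlet eigenvalue, and Capozzi et al.\ \cite{CFP} for all $\lambda > 0$ when $N \ge 5$. Dimension three is harder. See Sun et al.\ \cite{SWY} for the ball and Cheikh Ali and Premoselli \cite{CP} for least energy solutions in general domains.

Beyond critical growth, the known existence results depend on special geometry or special values of the parameters. Radial branches in a ball were studied by Budd and Norbury \cite{BuN} and Merle and Peletier \cite{MeP}, and domains with small holes by del Pino and Wei \cite{dPW}. Symmetric domains that avoid the axis of symmetry were treated by Clapp et al.\ \cite{CPS} and, for annuli, recently by Khatib et al.\ \cite{KMM}. For a slightly supercritical exponential nonlinearity in the plane, del Pino et al.\ \cite{dPGM} construct positive solutions on domains with two reflection symmetries, with $\lambda$ below the first eigenvalue.

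On a general domain, the natural way to avoid growth conditions is to look for small solutions. Wang \cite{W} did this for odd $g$ that are concave near zero, where $g'(0) = \infty$. Costa and Wang \cite{CW} did it for large $\lambda$ when $g$ is superlinear near zero, where $g'(0) = 0$ (see also Chabrowski and Yang \cite{CY}). In the remaining case $0 < g'(0) < \infty$, which is the typical one, small solutions bifurcate from each eigenvalue (see Rabinowitz \cite{R77}). However, bifurcation theory does not say whether the resulting intervals of $\lambda$ fill the spectral gaps. We know of no earlier result that decides, for instance, whether $-\Delta u = \lambda \sinh u$ has a nontrivial solution for all large $\lambda$ on a general smooth domain in $\R^3$. Corollary \ref{C2} shows that it does.

\subsection{Overview of the theory}

After rescaling $\lambda$ we may take $g'(0) = 1$. Our only assumption on the nonlinearity is
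\begin{enumerate}
\item[$(G)$] $g$ is continuous near $0$ and there are $q > 2$ and $\kappa \ne 0$ such that
\[
\lim_{\tau \to 0}\, \frac{g(\tau) - \tau}{|\tau|^{q-2}\, \tau} = \kappa.
\]
\end{enumerate}
We write $\sigma = \pm 1$ for the sign of $\kappa$ and $|\cdot|_p$ for the norm in $L^p$.

Our approach bears some resemblance to that of Mercuri and Perera \cite{MP}. They build minimax sets from the orbits of a scaling adapted to the equation, in place of rays, and they sort nonlinearities by their degree under that scaling. Multiplicity then follows from the index of a symmetric set lying below an energy threshold.

In a bounded domain \eqref{P} has no such scaling, but the envelopes of its high frequency waves do. Dilate $\Omega$ so that $\lambda = 1$ and write a wave as the real part of $e^{ix_1}\, U(x_1,x')$. To leading order $\Delta + 1$ acts on $U$ as $2i\, \partial_1 + \Delta'$. Under the scaling
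\[
U_t(x) = t^{1/(q-2)}\, U(t x_1,t^{1/2} x'),
\]
the quadratic form of this operator and the integral of $|U|^q$ are both multiplied by
\begin{equation} \label{deg}
t^{\,q/(q-2) - d}, \qquad d = \frac{N+1}{2}.
\end{equation}
When this degree is positive, letting $t \to 0$ yields minimax sets of small energy. Our threshold is the energy below which a truncation of $g$ has no effect on solutions. The following definition keeps only what is needed to run this argument.

\begin{definition} \label{D1}
A \emph{packet} in $\Omega$ with frequency $k > 0$, width $t > 0$, volume $V > 0$, and rank $m \ge 1$ is an $m$-dimensional subspace $Z$ of $H^1_0(\Omega)$ with the following property. There is a measurable set $T \subset \Omega$ with $k^N |T| \le V$ such that every $\psi \in Z$ satisfies $\Delta \psi \in L^2(\Omega)$, $\psi = \Delta \psi = 0$ a.e.\ outside $T$, and
\begin{equation} \label{qm}
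|\Delta \psi + k^2 \psi|_2 \le t k^2\, |\psi|_2.
\end{equation}
\end{definition}

\begin{theorem} \label{T1}
Assume $(G)$. There are constants $\eps_0 \in (0,1/6]$ and $C_0 > 0$, depending only on $N$ and $g$, for which the following holds. Let $\Omega$ be a bounded open set, $\lambda > 0$, and $0 < t \le \eps_0$. Suppose that $\Omega$ contains a packet with frequency $\sqrt{(1 + 3 \sigma t)\, \lambda}$, width $t$, volume $V$, and rank $m$, and that
\[
\eps := t^{q/(q-2)}\, V \le \eps_0.
\]
Then \eqref{P} has a nontrivial solution with $|u|_\infty \le C_0\, \eps^{1/q}$. If $g$ is odd, it has $m$ distinct pairs of such solutions.
\end{theorem}

No information on the position of $\lambda$ in the spectrum is needed, and $\lambda$ may be an eigenvalue.

\begin{definition} \label{D2}
We say that $\Omega$ \emph{admits a scaling of order} $d > 0$ if there are $K, k_0 > 0$ such that, for all $k \ge k_0$ and all integers $1 \le m \le k$, it contains a packet with frequency $k$, width $Km/k$, volume $K k^d$, and rank $m$. We call $g$ \emph{subscaled} for this order if the degree in \eqref{deg} is positive, that is, if $d\, (q - 2) < q$.
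\end{definition}

\begin{theorem} \label{T2}
Assume $(G)$, let $\Omega$ admit a scaling of order $d$ for which $g$ is subscaled, and set
\[
\gamma(d) = \frac{1}{2} - \frac{d\, (q-2)}{2q} > 0.
\]
There are $c, C > 0$ such that, whenever $\lambda > 0$ and $1 \le m \le c\, \lambda^{\gamma(d)}$, problem \eqref{P} has a nontrivial solution with
\[
|u|_\infty \le C \left(m\, \lambda^{- \gamma(d)}\right)^{1/(q-2)}.
\]
If $g$ is odd, it has $m$ distinct pairs of such solutions.
\end{theorem}

The main step is a localized linking inequality (Lemma \ref{L3}). It bounds the energy of the whole linking set in terms of $|T|$, although this set contains eigenfunctions that are spread over $\Omega$. The classical estimate of Cerami et al.\ \cite{CFS} has $|\Omega|$ in place of $|T|$. This corresponds to $d = N$, hence to $q < 2N/(N-1) \le 4$, and so excludes all smooth odd nonlinearities.

\subsection{Applications to supercritical problems}

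\subsubsection{General domains}

Near a point where $\partial \Omega$ is strictly convex, waves can be confined to a thin boundary layer. This lowers the order to any number above $(3N+2)/6$ and leads to our main result.

\begin{theorem} \label{T3}
Let $\Omega$ be a bounded domain with smooth boundary, and assume $(G)$ with
\[
2 < q < q_N := \frac{6N+4}{3N-4}.
\]
Let $0 < \gamma < \frac{1}{2} - \frac{(3N+2)(q-2)}{12\, q}$. Then there is $\lambda^\ast > 0$ such that the following hold for every $\lambda \ge \lambda^\ast$.
\begin{enumerate}
\item[$(i)$] Problem \eqref{P} has a nontrivial solution with $|u|_\infty \le \lambda^{- \gamma/(q-2)}$.
\item[$(ii)$] If $g$ is odd, problem \eqref{P} has at least $\lambda^\gamma$ distinct pairs of nontrivial solutions, and they tend to zero uniformly as $\lambda \to \infty$.
\end{enumerate}
\end{theorem}

Since $q_2 = 8$ and $q_3 = 22/5$, cubic terms are allowed in dimensions two and three. Taylor's formula therefore gives the next statement.

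\begin{corollary} \label{C1}
Let $\Omega$ be a smooth bounded domain in $\R^2$ or $\R^3$. Let $g$ be of class $C^3$ near $0$, with $g(0) = g''(0) = 0$, $g'(0) > 0$, and $g'''(0) \ne 0$. Then \eqref{P} has a nontrivial solution for every sufficiently large $\lambda$. If $g$ is odd, it has at least $\lambda^\gamma$ pairs of them for large $\lambda$, for any $\gamma < 1/6$ if $N = 2$ and any $\gamma < 1/24$ if $N = 3$.
\end{corollary}

\begin{corollary} \label{C2}
On any smooth bounded domain, each of the equations
\begin{align*}
- \Delta u & = \lambda \sinh u && (N = 3),\\
- \Delta u & = \lambda\, u\, e^{|u|^p} && (N = 2,\ 2 < p < 6),\\
- \Delta u & = \lambda \left(u + |u|^{q-2}\, u + |u|^{p-2}\, u\right) && (N \ge 3,\ 2 < q < q_N,\ p > 2^\ast)
\end{align*}
has a nontrivial solution of the Dirichlet problem for every sufficiently large $\lambda$. The number of solutions tends to infinity with $\lambda$.
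\end{corollary}

\begin{remark} \label{R1}
Some lower bound on $\lambda$ is necessary. Let $\Omega \subset \R^3$ be smooth and star-shaped, and suppose that $\int_0^\tau g \le a^{-1}\, \tau g(\tau) + C \tau^2$ for some $a > 6$. This holds for $\sinh \tau$ and for $\tau + |\tau|^{p-2}\, \tau$ with $p > 6$. The Poho\v{z}aev identity then gives $(1/2 - 3/a)\, |\nabla u|_2^2 \le 3 C \lambda\, |u|_2^2$, so $u = 0$ when $\lambda$ is small.
\end{remark}

The interior scaling \eqref{deg} gives a smaller range of $q$ but needs no regularity of $\Omega$.

\begin{theorem} \label{T4}
Let $\Omega$ be any nonempty bounded open set, and assume $(G)$ with $q < 2(N+1)/(N-1)$. Then the conclusions of Theorem \ref{T2} hold with $d = (N+1)/2$.
\end{theorem}

\begin{remark}
The quasimodes behind these theorems are classical. Those of Theorem \ref{T4} are Knapp's example, which Lenzmann and Weth \cite{LW} used as test functions for a biharmonic equation in $\R^N$. Those of Theorem \ref{T3} are whispering gallery modes (see Babi\v{c} and Buldyrev \cite{BB}). The number $q_N$ is the exponent that Grieser \cite{G} found for spectral clusters on manifolds with boundary (see also Smith and Sogge \cite{SS}). Nonlinear analogues of whispering gallery modes were recently studied by Lin \cite{L}.
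\end{remark}

\subsubsection{Rotationally symmetric domains}

Let $1 \le n \le N/2$. We call $\Omega$ \emph{$\mathbb T^n$-invariant} if it is invariant under the rotations of each of the planes $(x_1,x_2),\dots,(x_{2n-1},x_{2n})$. Such a set may meet the axes of rotation. Since the constants in Theorem \ref{T1} do not depend on the domain, we can apply it on thin sectors, where the order drops to $(N-n)/2$.

\begin{theorem} \label{T5}
Let $\Omega$ be a nonempty bounded $\mathbb T^n$-invariant open set. Let $g$ be odd and satisfy $(G)$ with
\begin{equation} \label{qrot}
(N - n - 2)\, q < 2\, (N - n).
\end{equation}
Then there are $c, \lambda^\ast > 0$ such that \eqref{P} has at least $c\, \lambda^{n/2}$ nontrivial solutions for every $\lambda \ge \lambda^\ast$. No two of them are related by a rotation in $\mathbb T^n$ and a change of sign.
\end{theorem}

Condition \eqref{qrot} allows supercritical values of $q$, and it is empty when $N - n \le 2$. The substitution $u = \lambda^{1/(p-2)}\, w$ turns \eqref{BNP} into \eqref{P} with $g(\tau) = \tau + |\tau|^{p-2}\, \tau$, which gives the following.

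\begin{corollary} \label{C3}
For every sufficiently large $\lambda$, problem \eqref{BNP} has
\begin{enumerate}
\item[$(i)$] at least $c\, \lambda^{1/2}$ solutions if $\Omega \subset \R^3$ is a solid of revolution and $p > 2$ is arbitrary,
\item[$(ii)$] at least $c\, \lambda$ solutions if $\Omega$ is a ball in $\R^4$ and $p > 2$ is arbitrary,
\item[$(iii)$] at least $c\, \lambda^{1/2}$ solutions if $\Omega \subset \R^N$, $N \ge 4$, is $\mathbb T^1$-invariant and $2 < p < 2(N-1)/(N-3)$.
\end{enumerate}
Here $c > 0$ depends on $\Omega$ and $p$, and the solutions are distinct in the sense of Theorem \ref{T5}.
\end{corollary}

Odd reflection across sectors was used for the critical exponent by Fortunato and Jannelli \cite{FJ}. Here the opening of the sector is tuned to the wavelength, which makes the amplitude small.

\subsection{Open problems}

\subsubsection{Pure powers without symmetry}

Does \eqref{BNP} with $p > 2^\ast$ have a nontrivial solution for all large $\lambda$ on every smooth bounded domain? Theorem \ref{T3} falls short of this, since $q_N < 2^\ast$. For the same reason it does not reach cubic terms when $N \ge 4$.

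\subsubsection{Quadratic terms}

Does Corollary \ref{C1} hold when $g''(0) \ne 0$, for example for $g(u) = e^u - 1$ in dimension three? In this case the energy of a solution no longer controls its amplitude as in Lemma \ref{L2}.

\section{Abstract theory}

Throughout this section $(G)$ is assumed. The constants $c_1, \dots, c_4$ depend only on $N$ and $g$.

\subsection{Variational setting}

Fix $r$ with $2 < r < q$ and $N\, (r-2) < 2r$. Let $f_0(\tau) = \sigma\, (g(\tau) - \tau)$ and $F_0(\tau) = \int_0^\tau f_0$. As $\tau \to 0$ we have $\tau f_0(\tau)/|\tau|^q \to |\kappa|$ and $F_0(\tau)/|\tau|^q \to |\kappa|/q$. So there is $\tau_0 \in (0,1)$ such that
\[
\frac{|\kappa|}{2}\, |\tau|^q \le \tau f_0(\tau) \le 2\, |\kappa|\, |\tau|^q, \qquad r F_0(\tau) \le \tau f_0(\tau) \qquad \text{for } |\tau| \le \tau_0.
\]
Define
\[
f(\tau) = \begin{cases}
f_0(\tau) & \text{if } |\tau| \le \tau_0\\[3pt]
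f_0(\pm \tau_0)\, |\tau/\tau_0|^{r-1} & \text{if } \pm \tau > \tau_0,
\end{cases}
\qquad F(\tau) = \int_0^\tau f,
\]
and let $h(\tau) = \min \set{|\tau|^q,|\tau|^r}$. The function $\tau f(\tau) - r F(\tau)$ is constant on each of the half-lines $\pm \tau \ge \tau_0$. Hence
\begin{equation} \label{f}
c_1\, h(\tau) \le F(\tau) \le \frac{1}{r}\, \tau f(\tau), \qquad |f(\tau)| \le c_2\, |\tau|^{r-1} \qquad \forall \tau \in \R
\end{equation}
for some $c_1, c_2 > 0$. If $g$ is odd, so is $f$.

Let $D \subset \R^N$ be a bounded open set and let $W = H^1_0(D)$, with norm $\norm{v} = |\nabla v|_2$. Set
\[
Q(v) = \int_D \left(|\nabla v|^2 - v^2\right) dx, \qquad \Phi(v) = \frac{\sigma}{2}\, Q(v) - \int_D F(v)\, dx.
\]
Since $r$ is subcritical, $\Phi \in C^1(W,\R)$. Its critical points are the weak solutions of
\begin{equation} \label{Pt}
- \Delta v = v + \sigma f(v) \quad \text{in } D.
\end{equation}
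They are bounded, by Moser iteration. If $D = \sqrt{\lambda}\, \Omega$ and a critical point $v$ satisfies $|v|_\infty \le \tau_0$, then $u(x) = v(\sqrt{\lambda}\, x)$ solves \eqref{P}.

\begin{lemma} \label{L1}
$\Phi$ satisfies the Palais--Smale condition. If $\sigma = -1$, then $- \Phi$ is coercive.
\end{lemma}

\begin{proof}
By \eqref{f}, $F(\tau)/\tau^2 \to \infty$ as $|\tau| \to \infty$. If $\sigma = -1$, this gives $- \Phi(v) \ge \norm{v}^2/2 - C$. If $\sigma = 1$ and $2 < \theta < r$, it gives
\[
\Phi(v) - \frac{1}{\theta}\, \Phi'(v) v \ge \left(\frac{1}{2} - \frac{1}{\theta}\right) Q(v) + \left(\frac{r}{\theta} - 1\right) \int_D F(v)\, dx \ge \left(\frac{1}{2} - \frac{1}{\theta}\right) \norm{v}^2 - C.
\]
In both cases Palais--Smale sequences are bounded. They have convergent subsequences because $W$ is compactly embedded in $L^2(D)$ and $L^r(D)$.
\end{proof}

\subsection{Amplitude and energy}

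The next lemma provides the energy threshold. Its constant is independent of $D$.

\begin{lemma} \label{L2}
There is $c_3 > 0$ such that every critical point $v$ of $\Phi$ satisfies
\[
\Phi(v) \ge c_3\, \min \set{|v|_\infty,1}^q.
\]
\end{lemma}

\begin{proof}
Since $\Phi'(v) v = 0$, \eqref{f} gives
\begin{equation} \label{en}
\Phi(v) = \int_D \left(\frac{1}{2}\, v f(v) - F(v)\right) dx \ge \left(\frac{r}{2} - 1\right) c_1 \int_D h(v)\, dx.
\end{equation}
We may assume that $M = |v|_\infty > 0$. Set $\Lambda = 1 + c_2\, M^{r-2}$, so that $|\Delta v| \le \Lambda M$ in $D$. Let $w = |v|$, extended by zero to $\R^N$. For $0 \le \zeta \in C^\infty_0(\R^N)$, test \eqref{Pt} with $\zeta v/\sqrt{v^2 + \eta^2}$ and let $\eta \to 0$. This shows that $- \Delta w \le \Lambda M$ in $\R^N$ in the sense of distributions.

Choose a Lebesgue point $x_0$ of $w$ with $w(x_0) \ge 7M/8$, and let $B$ be the ball with center $x_0$ and radius $\Lambda^{-1/2}$. The function $w + \Lambda M\, |x - x_0|^2/2N$ is subharmonic, so
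\[
\frac{7M}{8} \le \frac{1}{|B|} \int_B w\, dx + \frac{M}{2\, (N+2)} \le \frac{1}{|B|} \int_B w\, dx + \frac{M}{8}.
\]
Thus the mean of $w$ over $B$ is at least $3M/4$. As $w \le M$, we have $w \ge M/2$ on at least half of $B$. Therefore
\[
\int_D h(v)\, dx \ge \frac{|B|}{2}\, h(M/2) \ge c\, \Lambda^{-N/2}\, h(M),
\]
where $c > 0$ depends only on $N$ and $q$. If $M \le 1$, then $\Lambda^{-N/2}\, h(M) \ge (1 + c_2)^{-N/2}\, M^q$. If $M \ge 1$, then
\[
\Lambda^{-N/2}\, h(M) \ge (1 + c_2)^{-N/2}\, M^{r - N(r-2)/2} \ge (1 + c_2)^{-N/2}
\]
by the choice of $r$. Together with \eqref{en}, this proves the lemma.
\end{proof}

\subsection{Linking based on packets}

\subsubsection{The localized inequality}

Let $A = \sigma\, (- \Delta - 1)$ with Dirichlet boundary conditions on $D$. Write $W = W_1 \oplus W_2$, where $W_1$ is the closed span of the eigenfunctions of $A$ with nonpositive eigenvalues and $W_2$ that of the remaining ones. Then $\dim W_1 < \infty$ if $\sigma = 1$, and $\dim W_2 < \infty$ if $\sigma = -1$.

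On $W_1$ we have $\sigma Q \le 0$. On $W_2$ the form $\sigma Q$ is equivalent to $\norm{\cdot}^2$. Since $0 \le F(\tau) \le c_2\, |\tau|^r$, there is $\rho > 0$, depending on $D$, such that
\begin{equation} \label{geo}
\Phi \le 0 \text{ on } W_1, \qquad \alpha := \inf_S\, \Phi > 0, \qquad \text{where } S = \set{v \in W_2 : \norm{v} = \rho}.
\end{equation}

\begin{lemma} \label{L3}
Let $0 < \delta \le c_1$, let $T \subset D$ be measurable, and let $Z$ be a finite-dimensional subspace of the domain of $A$. Suppose that, for all $\psi \in Z$, $A \psi = 0$ a.e.\ outside $T$ and
\begin{equation} \label{shift}
|A \psi - \delta \psi|_2 \le \frac{\delta}{2}\, |\psi|_2.
\end{equation}
Then $Z \cap W_1 = \set{0}$, and all $v \in W_1 \oplus Z$ satisfy
\[
\sigma Q(v) \le 2 \delta \int_T v^2\, dx, \qquad \Phi(v) \le c_4\, \delta^{q/(q-2)}\, |T|,
\]
where $c_4 = c_1^{-2/(q-2)}$.
\end{lemma}

\begin{proof}
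Let $(\cdot,\cdot)$ be the inner product of $L^2(D)$, so that $(A \psi,\psi) = \sigma Q(\psi)$. Squaring \eqref{shift} gives
\begin{equation} \label{sq}
|A \psi|_2^2 + \frac{3}{4}\, \delta^2\, |\psi|_2^2 \le 2 \delta\, \sigma Q(\psi).
\end{equation}
So $\sigma Q$ is positive definite on $Z$, and $Z \cap W_1 = \set{0}$.

Let $v = w + \psi$ with $w \in W_1$ and $\psi \in Z$. Then
\[
\sigma Q(v) = \sigma Q(w) + 2\, (A \psi,w) + \sigma Q(\psi) = \sigma Q(w) + 2\, (A \psi,v) - \sigma Q(\psi).
\]
Since $A \psi$ vanishes outside $T$, \eqref{sq} gives
\[
2\, (A \psi,v) \le \frac{1}{2 \delta}\, |A \psi|_2^2 + 2 \delta \int_T v^2\, dx \le \sigma Q(\psi) + 2 \delta \int_T v^2\, dx.
\]
As $\sigma Q(w) \le 0$, the first inequality follows. By \eqref{f}, it implies
\[
\Phi(v) \le \int_T \left(\delta v^2 - c_1\, h(v)\right) dx.
\]
Since $\delta \le c_1$, the integrand is positive only where $|v| < (\delta/c_1)^{1/(q-2)}$. There it is at most $\delta\, (\delta/c_1)^{2/(q-2)}$.
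\end{proof}

\subsubsection{Critical points below the threshold}

We quote two results from critical point theory. In the first, part $(i)$ is the linking theorem of Rabinowitz \cite[Theorem 5.3]{R86} and part $(ii)$ is due to Bartolo et al.\ \cite[Theorem 2.4]{BBF}. They are the linear cases of the scaled linking and multiplicity theorems in \cite[Theorems 2.24 and 2.33]{MP}.

\begin{proposition} \label{P1}
Let $W = W_1 \oplus W_2$ be a Hilbert space with $\dim W_1 < \infty$. Let $\Phi \in C^1(W,\R)$ satisfy $\Phi(0) = 0$, the Palais--Smale condition, and \eqref{geo}. Let $Y \supset W_1$ be a subspace of dimension $\dim W_1 + m$, where $m \ge 1$, such that $\Phi(v) \to - \infty$ as $\norm{v} \to \infty$ in $Y$, and let $c^\ast > \sup_Y \Phi$.
\begin{enumerate}
\item[$(i)$] $\Phi$ has a critical value in $(0,c^\ast]$.
\item[$(ii)$] If $\Phi$ is even, it has $m$ distinct pairs of critical points at levels in $(0,c^\ast]$.
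\end{enumerate}
\end{proposition}

Let $i$ denote the cohomological index of Fadell and Rabinowitz \cite{FR}. It does not decrease under odd continuous maps, and $i(\R^l \setminus \set{0}) = i(S^{l-1}) = l$. The second result is the version of Clark's theorem \cite{C} for this index (see Perera et al.\ \cite[Proposition 3.36]{PAO}).

\begin{proposition} \label{P2}
Let $\Psi \in C^1(W,\R)$ be even and satisfy $\Psi(0) = 0$ and the Palais--Smale condition. Let $b_j$ be the infimum of $\sup_M \Psi$ over the symmetric sets $M \subset W \setminus \set{0}$ with $i(M) \ge j$. If $- \infty < b_j \le \dots \le b_{j+m-1} < 0$, then $\Psi$ has $m$ distinct pairs of critical points at levels in $[b_j,b_{j+m-1}]$.
\end{proposition}

\begin{proposition} \label{P3}
In the setting of Lemma \ref{L3}, let $\dim Z = m \ge 1$ and $c^\ast > c_4\, \delta^{q/(q-2)}\, |T|$. Then $\Phi$ has a critical point at a level in $(0,c^\ast]$. If $g$ is odd, it has $m$ distinct pairs of them.
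\end{proposition}

\begin{proof}
Let $Y = W_1 \oplus Z$, so that $\sup_Y \Phi < c^\ast$ by Lemma \ref{L3}. If $\sigma = 1$, then $Y$ is finite dimensional, and $\Phi \to - \infty$ on $Y$ because $F$ is superquadratic at infinity. So Proposition \ref{P1} applies.

Now let $\sigma = -1$, $\Psi = - \Phi$, and $l = \dim W_2$. Then $Y$ is a closed subspace of codimension $l - m$.

Suppose that $g$ is odd. Since $i(S) = l$, \eqref{geo} gives $b_l \le - \alpha < 0$. If a symmetric set $M$ does not meet $Y$, the orthogonal projection maps it oddly into $Y^\perp \setminus \set{0}$, so $i(M) \le l - m$. Hence $b_{l-m+1} \ge \inf_Y \Psi > - c^\ast$, and Proposition \ref{P2} gives $m$ pairs of critical points.

For general $g$, let $P$ be the projection onto $W_2$ along $W_1$, and choose $e \in PZ \setminus \set{0}$. Then $W_1 \oplus \R e \subset Y$. In particular $S$ meets $Y$, so $\alpha < c^\ast$. Suppose that $\Psi$ has no critical value in $[- c^\ast,- \alpha]$. By the deformation lemma there is a homotopy $\eta_s : S \to \set{\Psi \le - \alpha}$, $0 \le s \le 1$, such that $\eta_0$ is the inclusion and $\Psi \le - c^\ast$ on $\eta_1(S)$. As $\Psi \ge 0$ on $W_1$, the maps $P \eta_s$ take values in $W_2 \setminus \set{0}$. As $\Psi > - c^\ast$ on $Y$, the image of $P \eta_1$ misses the line $\R e$. So $P \eta_1$ is homotopic in $W_2 \setminus \set{0}$ to the constant $e$, along segments. Thus the inclusion $S \to W_2 \setminus \set{0}$ is null-homotopic, which is impossible since $\dim W_2 < \infty$.
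\end{proof}

\subsection{Proofs of Theorem \ref{T1} and Theorem \ref{T2}}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\eps_0 \le \min \set{1/6,c_1/3}$, and let $\delta = 3t$ and $k^2 = (1 + \sigma \delta)\, \lambda$. Transfer the packet to $D = \sqrt{\lambda}\, \Omega$ by dilation, keeping the names $Z$ and $T$. Since $\lambda \le 2k^2$, we now have $|T| \le 2^{N/2}\, V$. Moreover, \eqref{qm} becomes
\[
|A \psi - \delta \psi|_2 = |\Delta \psi + (1 + \sigma \delta)\, \psi|_2 \le t\, (1 + \sigma \delta)\, |\psi|_2 \le \frac{\delta}{2}\, |\psi|_2.
\]
So Proposition \ref{P3} applies with $c^\ast = C \eps$, where $C$ depends only on $N$ and $g$. By Lemma \ref{L2}, the resulting critical points satisfy
\[
c_3 \min \set{|v|_\infty,1}^q \le C \eps.
\]
Decrease $\eps_0$ so that $C \eps_0 \le c_3\, \tau_0^q$. Then $|v|_\infty \le (C \eps/c_3)^{1/q} \le \tau_0$, so $u(x) = v(\sqrt{\lambda}\, x)$ solves \eqref{P}. It is nontrivial because $\Phi(v) > 0$.
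\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $\gamma = \gamma(d) \in (0,1/2)$. Let $1 \le m \le c\, \lambda^\gamma$, and set
\[
t = \frac{2Km}{\sqrt{\lambda}}, \qquad k = \sqrt{(1 + 3 \sigma t)\, \lambda}.
\]
Note that $\lambda \ge c^{-1/\gamma}$. If $c$ is small, we therefore have $t \le \eps_0$, $\lambda/2 \le k^2 \le 3 \lambda/2$, $k \ge k_0$, and $m \le k$. The packet of Definition \ref{D2} has width $Km/k \le t$, and
\[
\eps = t^{q/(q-2)}\, K k^d \le C \left(m\, \lambda^{- \gamma}\right)^{q/(q-2)} \le C\, c^{q/(q-2)}
\]
with $C$ independent of $c$, $m$, and $\lambda$. For small $c$ this is at most $\eps_0$, and Theorem \ref{T1} applies.
\end{proof}

\section{Supercritical Dirichlet problems}

It remains to construct packets. In this section $C$ denotes constants that are independent of $k$ and $m$.

\subsection{General domains}

\begin{lemma} \label{L4}
Let $\psi_1,\dots,\psi_m$ be nonzero complex-valued functions in $H^1_0(\Omega) \cap H^2(\Omega)$ with pairwise disjoint supports, all vanishing outside $T$. If each of them satisfies \eqref{qm}, then $\Omega$ contains a packet with frequency $k$, width $\sqrt{2}\, t$, volume $k^N |T|$, and rank $m$.
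\end{lemma}

\begin{proof}
Replace each $\psi_l$ by whichever of its real and imaginary parts has the larger $L^2$ norm. The new functions satisfy \eqref{qm} with $\sqrt{2}\, t$ in place of $t$. So do their linear combinations, because the supports are disjoint.
\end{proof}

Fix a nonzero $\chi \in C^\infty_0(0,1)$. Given $\rho > 0$, the functions
\[
\chi_l(x_1) = \chi(m x_1/\rho - l + 1), \quad l = 1,\dots,m,
\]
have disjoint supports in $(0,\rho)$. We write $\phi$ for a fixed nonzero smooth function with compact support in the unit ball of the appropriate dimension.

\subsubsection{Proof of Theorem \ref{T4}}

We show that $\Omega$ admits a scaling of order $(N+1)/2$. Write $x = (x_1,x')$ with $x' \in \R^{N-1}$. After a translation, $\Omega$ contains the set $\set{|x_1| \le \rho,\ |x'| \le \rho}$ for some $\rho > 0$. For $k \ge \rho^{-2}$, let
\[
\psi_l(x) = e^{ikx_1}\, \chi_l(x_1)\, \phi(k^{1/2} x').
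\]
Then
\[
\Delta \psi_l + k^2 \psi_l = e^{ikx_1} \left[(2ik\, \chi_l' + \chi_l'')\, \phi(k^{1/2} x') + k\, \chi_l\, (\Delta \phi)(k^{1/2} x')\right].
\]
For $1 \le m \le k$, the $L^2$ norm of the right-hand side is at most
\[
C\, (mk + m^2 + k)\, |\psi_l|_2 \le Cmk\, |\psi_l|_2.
\]
The supports lie in $T = \set{0 \le x_1 \le \rho,\ |x'| \le k^{-1/2}}$, and $k^N |T| \le C k^{(N+1)/2}$. So Lemma \ref{L4} gives the required packets. For $d = (N+1)/2$ the condition $d\, (q-2) < q$ reads $q < 2(N+1)/(N-1)$, and Theorem \ref{T2} applies. \qed

\subsubsection{Proof of Theorem \ref{T3}}

\begin{lemma} \label{L5}
A bounded domain with smooth boundary admits a scaling of every order $d > (3N+2)/6$.
\end{lemma}

\begin{proof}
\emph{Step 1: coordinates.} Let $x_0$ be a point of $\partial \Omega$ farthest from the origin, and let $\nu$ be the inner unit normal. Since $\Omega$ lies in a ball that touches $\partial \Omega$ at $x_0$, the second fundamental form $\mathrm{II}$ with respect to $\nu$ is positive definite near $x_0$.

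Take semigeodesic coordinates $X(x_1,x')$ on $\partial \Omega$ centered at $x_0$, where $x' = (x_2,\dots,x_{N-1})$. Thus $|\partial_1 X| = 1$ and $\partial_1 X \cdot \partial_j X = 0$ for $j \ge 2$. When $N = 2$, $x_1$ is arclength and everything involving $x'$ is to be omitted. For small $\rho > 0$, the map
\[
(x_1,x',y) \mapsto X + y\, \nu(X), \qquad |x_1| \le \rho, \quad |x'| \le \rho, \quad 0 \le y \le \rho,
\]
is a system of coordinates on a neighborhood of $x_0$ in $\overline{\Omega}$.

In these coordinates the Euclidean metric is $dy^2 + \sum g_{ij}\, dx_i\, dx_j$, where
\[
g_{ij} = \partial_i X \cdot \partial_j X - 2y\, \mathrm{II}_{ij} + O(y^2).
\]
Hence $g^{11} = 1 + 2y\, \mathrm{II}_{11} + O(y^2)$, and $g^{1j} = O(y)$ for $j \ge 2$. Let
\[
b(x_1) = (2\, \mathrm{II}_{11}(x_1,0))^{1/3},
\]
which is smooth and positive. Then
\begin{equation} \label{lap}
\Delta = \partial_y^2 + (1 + b^3 y)\, \partial_1^2 + E, \qquad E = e_1\, \partial_1^2 + 2 \sum_{j \ge 2} g^{1j}\, \partial_1 \partial_j + \sum_{i,j \ge 2} g^{ij}\, \partial_i \partial_j + L.
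\end{equation}
Here $|e_1| \le Cy\, (y + |x'|)$ and $L$ is a first order operator with bounded coefficients. The volume element is bounded above and below, so we may compute $L^2$ norms with respect to $dx_1\, dx'\, dy$.

\emph{Step 2: the functions.} Let $- \omega < 0$ be the first zero of the Airy function, and let $a(\xi) = \mathrm{Ai}(\xi - \omega)$ for $\xi \ge 0$. Then $a(0) = 0$ and $a'' = (\xi - \omega)\, a$, and all derivatives of $a$ decay faster than any exponential. Let $\zeta$ be smooth with $\zeta = 1$ on $[0,1]$ and $\zeta = 0$ on $[2,\infty)$, and set
\[
a_k(\xi) = \zeta(\xi/\log k)\, a(\xi).
\]
For large $k$, the norm of $a_k$ in $L^2(0,\infty)$ is bounded below, and each function $\xi^\mu\, a_k^{(j)}$ is bounded in $L^2(0,\infty)$ uniformly in $k$. Moreover, $a_k'' - (\xi - \omega)\, a_k$ is supported in $\set{\xi \ge \log k}$, so
\begin{equation} \label{airy}
|a_k'' - (\xi - \omega)\, a_k|_2 \le C k^{-2}.
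\end{equation}

Define the phase $\theta(x_1)$ by $\theta(0) = 0$ and
\[
\theta' = \left(k^2 - \omega\, k^{4/3}\, b^2\right)^{1/2}.
\]
For large $k$ we have $0 < \theta' \le k$ and $|\theta''| \le C k^{1/3}$. For $1 \le l \le m \le k$, set
\[
\psi_l = e^{i \theta}\, U, \qquad U = \chi_l(x_1)\, \phi(k^{1/2} x')\, a_k(\xi), \qquad \xi = k^{2/3}\, b(x_1)\, y.
\]
These functions are smooth on $\overline{\Omega}$, vanish on $\partial \Omega$, and have disjoint supports. The supports lie in
\[
T = \set{0 \le x_1 \le \rho,\ |x'| \le k^{-1/2},\ 0 \le y \le C k^{-2/3} \log k},
\]
and for large $k$,
\begin{equation} \label{vol}
k^N |T| \le C k^{N - (N-2)/2 - 2/3} \log k = C k^{(3N+2)/6} \log k \le k^d.
\end{equation}

\emph{Step 3: the error.} We have $\partial_1 \xi = (b'/b)\, \xi$. So a change of variables gives, for fixed nonnegative integers $\mu_1, \mu_2, j_1, j_3$ and a fixed multi-index $j_2$,
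\begin{equation} \label{count}
\Big|\, |x'|^{\mu_1}\, y^{\mu_2}\, \partial_1^{j_1}\, \partial_{x'}^{j_2}\, \partial_y^{j_3}\, U \Big|_2 \le C\, m^{j_1}\, k^{(|j_2| - \mu_1)/2}\, k^{2\, (j_3 - \mu_2)/3}\, |U|_2.
\end{equation}
Since $m \le k$, the same estimate holds for $\psi_l$ with $k^{j_1}$ in place of $m^{j_1}$, for $j_1 \le 2$. Applying it to the four terms of $E$ in order, we get
\[
|E \psi_l|_2 \le C \left[k^2\, (k^{-4/3} + k^{-7/6}) + k^{-2/3}\, k^{3/2} + k + k\right] |U|_2 \le Ck\, |U|_2.
\]

For the principal part of \eqref{lap}, we have
\begin{gather*}
e^{-i \theta}\, \partial_1^2 \psi_l = - \theta'^{\,2}\, U + R_1, \qquad R_1 = 2i \theta'\, \partial_1 U + i \theta''\, U + \partial_1^2 U,\\
e^{-i \theta}\, \partial_y^2 \psi_l = k^{4/3}\, b^2\, (\xi - \omega)\, U + R_2 = \left(k^2 b^3 y - \omega\, k^{4/3}\, b^2\right) U + R_2.
\end{gather*}
Here $|R_1|_2 \le Cmk\, |U|_2$ by \eqref{count}, and $|R_2|_2 \le C\, |U|_2$ by \eqref{airy}. By the choice of $\theta$,
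\[
k^2 b^3 y - \omega\, k^{4/3}\, b^2 - (1 + b^3 y)\, \theta'^{\,2} + k^2 = \omega\, k^{4/3}\, b^5 y.
\]
Consequently
\[
\Delta \psi_l + k^2 \psi_l = e^{i \theta} \left[\omega\, k^{4/3}\, b^5 y\, U + (1 + b^3 y)\, R_1 + R_2\right] + E \psi_l.
\]
The first term in the bracket has norm at most $C k^{2/3}\, |U|_2$ by \eqref{count}. Altogether,
\[
|\Delta \psi_l + k^2 \psi_l|_2 \le Cmk\, |\psi_l|_2.
\]
In view of \eqref{vol}, Lemma \ref{L4} gives the packets required in Definition \ref{D2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The upper bound imposed on $\gamma$ is $\gamma((3N+2)/6)$, which is positive exactly when $q < q_N$. Choose $d > (3N+2)/6$ with $\gamma(d) > \gamma$. By Lemma \ref{L5}, Theorem \ref{T2} applies with this $d$. For large $\lambda$, the choice $m = 1$ gives $(i)$ and the choice $m = \lceil \lambda^\gamma \rceil$ gives $(ii)$.
\end{proof}

Corollary \ref{C1} is the case $q = 4$, applied to $g/g'(0)$. In Corollary \ref{C2}, the three nonlinearities satisfy $(G)$ with the exponents $4$, $p + 2$, and $q$, respectively.

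\subsection{Rotationally symmetric domains}

Use polar coordinates $(r_i,\vartheta_i)$ in the $i$-th plane, $i = 1,\dots,n$, and let $z \in \R^{N-2n}$ stand for the remaining variables. Write $y = (r_1,\dots,r_n,z) \in \R^{N-n}$. Fix a point of $\Omega$ whose coordinates $y^0$ satisfy $r_i^0 > 0$ for all $i$. For $k > 0$ and $0 < \eta \le 1/2$, let
\[
J(k,\eta) = \set{j \in \N^n : \left|\frac{\sqrt{n}\, j_i}{k\, r_i^0} - 1\right| \le \eta \text{ for all } i}.
\]
For $j \in J(k,\eta)$, consider the sector
\[
\Sigma_j = \set{x \in \Omega : r_i > 0 \text{ and } 0 < \vartheta_i < \pi/j_i \text{ for all } i}.
\]

\begin{lemma} \label{L6}
There is $K > 0$ such that, for each $\eta \in (0,1/2]$ and all $k \ge k_0(\eta)$, every $\Sigma_j$ with $j \in J(k,\eta)$ contains a packet with frequency $k$, width $K \eta$, volume $K \eta^{-(N-n)/2}$, and rank $1$.
\end{lemma}

\begin{proof}
Let
\[
\psi = \phi\big(\eta^{1/2}\, k\, (y - y^0)\big) \prod_{i=1}^n \sin j_i \vartheta_i.
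\]
On its support $T$ we have $|y - y^0| \le \eta^{-1/2}\, k^{-1}$, so $\psi \in H^1_0(\Sigma_j)$ for large $k$. Moreover,
\[
\Delta \psi + k^2 \psi = \Delta_y \psi + \sum_{i=1}^n \frac{1}{r_i}\, \partial_{r_i} \psi + \left(k^2 - \sum_{i=1}^n \frac{j_i^2}{r_i^2}\right) \psi.
\]
As $k \to \infty$, $r_i \to r_i^0$ uniformly on $T$. So for large $k$ the three terms on the right have $L^2$ norms at most
\[
C \eta\, k^2\, |\psi|_2, \qquad C \eta^{1/2}\, k\, |\psi|_2, \qquad 4 \eta\, k^2\, |\psi|_2,
\]
respectively, with $C$ independent of $\eta$. For large $k$ we also have $\eta^{1/2}\, k \le \eta\, k^2$, which gives the width. Finally, $j_i \ge k\, r_i^0/(2 \sqrt{n})$, so $|T| \le C\, (\eta^{1/2}\, k)^{-(N-n)}\, k^{-n}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{T5}}

Let $R = \sup_{x \in \Omega} |x|$, and choose $\tau_1 > 0$ such that $|g(\tau)| \le 2\, |\tau|$ for $|\tau| \le \tau_1$. By \eqref{qrot}, $q/(q-2) > (N-n)/2$. So we can fix $\eta \in (0,1/2]$ so small that the numbers
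\[
t = K \eta, \qquad \eps = t^{q/(q-2)}\, K \eta^{-(N-n)/2}
\]
satisfy $t \le \eps_0$, $\eps \le \eps_0$, and $C_0\, \eps^{1/q} \le \tau_1$, and also
\begin{equation} \label{eta}
\eta \le \frac{\min_i r_i^0}{32\, R \sqrt{n}}.
\end{equation}
Let $\lambda$ be large and $k = \sqrt{(1 + 3 \sigma t)\, \lambda}$, so that $k^2 \ge \lambda/2$. The set $J(k,\eta)$ has at least $c\, \lambda^{n/2}$ elements. For each of them, Lemma \ref{L6} and Theorem \ref{T1} give a nontrivial solution $u_j$ of the Dirichlet problem in $\Sigma_j$ with $|u_j|_\infty \le \tau_1$.

Let $\Gamma_j$ be the finite group generated by the reflections $\vartheta_i \mapsto - \vartheta_i$ and $\vartheta_i \mapsto 2 \pi/j_i - \vartheta_i$, $i = 1,\dots,n$. It preserves $\Omega$, and $\Sigma_j$ is a fundamental region for it. Extend $u_j$ to an element of $H^1_0(\Omega)$ by the rule $u_j \circ \beta = (\det \beta)\, u_j$ for $\beta \in \Gamma_j$. For $\varphi \in C^\infty_0(\Omega)$, the function
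\[
\widetilde{\varphi} = \sum_{\beta \in \Gamma_j} (\det \beta)\, \varphi \circ \beta
\]
vanishes on the reflecting hyperplanes, so its restriction to $\Sigma_j$ lies in $H^1_0(\Sigma_j)$. Since $g$ is odd,
\[
\int_\Omega \left(\nabla u_j \cdot \nabla \varphi - \lambda\, g(u_j)\, \varphi\right) dx = \int_{\Sigma_j} \left(\nabla u_j \cdot \nabla \widetilde{\varphi} - \lambda\, g(u_j)\, \widetilde{\varphi}\right) dx = 0.
\]
Thus $u_j$ solves \eqref{P} in $\Omega$.

It remains to tell these solutions apart. As a function of $\vartheta_i$, $u_j$ is odd and has period $2 \pi/j_i$. So its Fourier series contains only frequencies that are nonzero multiples of $j_i$. This property is preserved by rotations in $\mathbb T^n$ and by changes of sign.

Suppose that $u = u_j$ is obtained from $u_{j'}$ by such operations and that $j_i \ne j_i'$ for some $i$. Then all frequencies of $u$ in $\vartheta_i$ are nonzero multiples of the least common multiple $\ell$ of $j_i$ and $j_i'$. By the definition of $J(k,\eta)$ and \eqref{eta},
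\[
\ell \ge \frac{j_i\, j_i'}{|j_i - j_i'|} \ge \frac{k\, r_i^0}{8 \eta \sqrt{n}} \ge 4kR.
\]
Hence
\[
8 \lambda \int_\Omega u^2\, dx \le \frac{\ell^2}{R^2} \int_\Omega u^2\, dx \le \int_\Omega |\nabla u|^2\, dx = \lambda \int_\Omega g(u)\, u\, dx \le 2 \lambda \int_\Omega u^2\, dx,
\]
which is impossible because $u \ne 0$. \qed

\medskip

Corollary \ref{C3} follows by taking $q = p$, with $n = 1$ in parts $(i)$ and $(iii)$ and $n = 2$ in part $(ii)$.

\end{document}
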